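\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\upshape,leftmargin=4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ddeg}{ddeg}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\LO}{\cL^{\cO}}
\newcommand{\Ld}{\cL^{\partial}}
\newcommand{\LdO}{\cL^{\cO,\partial}}
\newcommand{\TO}{T^{\cO}}
\newcommand{\Td}{T^{\partial}}
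\newcommand{\TdG}{T^{\partial}_{\mathcal{G}}}
\newcommand{\TdO}{T^{\cO,\partial}}
\newcommand{\Tsm}{T_{\mathrm{sm}}}
\newcommand{\Tsc}{T_{\mathrm{sc}}}
\newcommand{\Tscs}{T^{*}_{\mathrm{sc}}}
\newcommand{\dgen}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{$T$-convex $T$-differential fields with small derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a complete, model complete, power bounded o-minimal theory of fields. Kaplan and Pynn-Coates found a model completion for monotone $T$-convex $T$-differential fields. We replace monotonicity by smallness of the derivation. After one relation on the value group is added to the language, the resulting theory has a complete and distal model completion. This determines the existentially closed models in the original language, where there is no model companion. The proof rests on the uniqueness of spherically complete immediate extensions, which we establish whenever the differential residue field is linearly surjective. We also prove this uniqueness for pure valued differential fields, as conjectured by Aschenbrenner, van den Dries, and van der Hoeven.
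\end{abstract}
\maketitle

\section{Introduction}

Consider the field $\mathbb{T}$ of logarithmic-exponential transseries, with its restricted analytic functions, the derivation $\partial=d/dx$, and the convex hull $\cO$ of $\mathbb{R}$ as valuation ring. Its derivation is \textbf{small}: the maximal ideal $\fm$ of $\cO$ satisfies $\partial\fm\subseteq\fm$. On the subfield of Puiseux series it is also \textbf{monotone}, meaning that every logarithmic derivative $g^\dagger=g'/g$ lies in $\cO$. Monotonicity fails in $\mathbb{T}$, since $(e^{x^2})^\dagger=2x$. The failure is of a limited kind, however, as $2x$ is smaller than every positive power of $e^{x^2}$.

Now let $T$ be any complete, model complete, power bounded o-minimal theory extending the theory of real closed fields, with field of exponents $\Lambda$. Kaplan and Pynn-Coates~\cite{KPC} proved that monotone $T$-convex $T$-differential fields have a model completion, which is complete and distal. Our subject is the theory $\Tsm$ of \emph{all} $T$-convex $T$-differential fields with small derivation.

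Let $K\models\Tsm$ have valuation $v\colon K^\times\to\Gamma$. A \textbf{scale} on $\Gamma$ is a total preorder $\trianglelefteq$ such that
\begin{enumerate}[label=(S\arabic*)]
\item $\alpha\trianglelefteq\beta$ whenever $|\alpha|\leq\lambda|\beta|$ for some $\lambda\in\Lambda$;
\item $\alpha\trianglelefteq 0$ only if $\alpha=0$.
\end{enumerate}
We write $[\alpha]$ for the class of $\alpha$ and $[\Gamma]$ for the chain of classes. We call $(K,\trianglelefteq)$ a \textbf{scaled field} if also
\begin{enumerate}[label=(S\arabic*),start=3]
\item $[v(g^\dagger)]<[vg]$ for all $g\in K^\times$ with $g^\dagger\notin\cO$.
\end{enumerate}
This puts no restriction on $K$: every model of $\Tsm$ satisfies (S3) for the finest scale, which we call the \textbf{archimedean scale}. The monotone fields are those that satisfy (S3) for the coarsest scale.

\begin{theorem*}
The theory of scaled fields has a model completion $\Tscs$, and $\Tscs$ is complete and distal.
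\end{theorem*}

We deduce this from an Ax--Kochen/Ershov theorem relative to the differential residue field and the chain $[\Gamma]$. Taking a chain with a single nonzero class recovers the model completion of~\cite{KPC}, which is an analogue of Scanlon's~\cite{Sc00}. The closest earlier result beyond monotone fields is Pynn-Coates's model completion for pre-$H$-fields with gap~$0$~\cite{PC}; those fields are asymptotic and carry no further o-minimal structure. The next theorem shows that the language has to be enlarged, and describes what remains true if it is not.

\begin{theorem*}
A model of $\Tsm$ is existentially closed if and only if its expansion by the archimedean scale is a model of $\Tscs$. The existentially closed models all have the same complete theory, this theory is distal, and all embeddings between them are elementary. Nevertheless, $\Tsm$ has no model companion.
\end{theorem*}

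The main algebraic difficulty concerns immediate extensions. Spherically complete ones exist by work of Kaplan~\cite{Ka22}. In~\cite{KPC}, their uniqueness is reduced to the \emph{$\Td$-hensel configuration property}, which is verified there for monotone fields. We prove that this property always holds, and obtain:

\begin{theorem*}
If $K\models\Tsm$ has linearly surjective differential residue field, then its spherically complete immediate extensions with small derivation are all isomorphic over $K$.
\end{theorem*}

The key step is to apply the Equalizer Theorem of~\cite{ADH17} inside an immediate extension, so that the equalizer is the value of an element of $K$. This also works without o-minimal structure.

\begin{theorem*}
Let $K$ be a valued differential field of equicharacteristic zero with small derivation and linearly surjective differential residue field. Then its maximal immediate extensions with small derivation are all isomorphic over $K$.
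\end{theorem*}

This was conjectured by Aschenbrenner, van den Dries, and van der Hoeven~\cite{ADH17,ADH18}, who also showed that some hypothesis on the residue field is needed. It was known for monotone fields~\cite[Theorem~7.4.3]{ADH17}, for value groups that are unions of convex subgroups of finite rank~\cite{DPC19}, and for asymptotic fields~\cite{PC20}.

Power boundedness is used throughout. We do not know whether the first two theorems have analogues for exponential $T$.

\subsection{Organization of the paper}
Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:config} proves the configuration property and the uniqueness theorem, and Section~\ref{sec:pure} treats pure valued differential fields. The Ax--Kochen/Ershov theorem is in Section~\ref{sec:AKE}. The first two theorems above are proved in Section~\ref{sec:mc}.

\section{Background}\label{sec:background}

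\subsection{Notation and conventions}
Our terminology is that of~\cite{ADH17,KPC}. The language of $T$ is $\cL$. A valued field $K$ has valuation ring $\cO$, maximal ideal $\fm$, residue field $\kk$, and value group $\Gamma$; these carry subscripts or stars for other fields. We write $a\preceq b$, $a\prec b$, $a\asymp b$, $a\sim b$ for $va\geq vb$, $va>vb$, $va=vb$, $a-b\prec b$, respectively. In $\Gamma$, the notation $\alpha=o(\beta)$ means that $n|\alpha|<|\beta|$ for all $n\geq1$. We let $K\langle A\rangle$ be the $\cL$-definable closure of $K\cup A$, and put $K\dgen{a}=K\langle a,a',\dots\rangle$.

\subsection{Background on $T$-convex valuation rings}
A nonempty convex subset of a model of $T$ is a \textbf{$T$-convex valuation ring} if it is closed under all continuous $\cL(\emptyset)$-definable functions. Then $\kk\models T$, and $\Gamma$ is an ordered $\Lambda$-vector space. The $\LO$-theory $\TO$ of models of $T$ with a proper $T$-convex valuation ring is model complete and weakly o-minimal. It eliminates quantifiers if $T$ does and is universally axiomatized~\cite{DL95}.

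\begin{fact}[{\cite{vdD97,Ty03}, \cite[Section~1]{Ka22}, \cite[Lemma~2.3, Proposition~2.6]{Ka23}}]\label{fact:simple}
Let $E\subseteq M$ be $T$-convex valued fields and $y\in M\setminus E$.
\begin{enumerate}
\item Suppose $y$ lies in each member of a chain of closed balls of $E$ whose intersection in $E$ is empty. Then $E\langle y\rangle$ is immediate over $E$, and the $\LO$-type of $y$ over $E$ depends only on the chain.
\item If $\Gamma_{E\langle y\rangle}\neq\Gamma_E$, then $v(y-b)\notin\Gamma_E$ for some $b\in E$.
\item Suppose $vy\notin\Gamma_E$. Then $E\langle y\rangle$ has residue field $\kk_E$ and value group $\Gamma_E\oplus\Lambda vy$. The sign of $y$ and the cut of $vy$ in $\Gamma_E$ determine $(E\langle y\rangle,y)$ up to $\LO$-isomorphism over $E$. Moreover, $\frac{dG}{dY}(y)\preceq G(y)/y$ for every unary $\cL(E)$-definable function $G$.
\end{enumerate}
\end{fact}

\subsection{Background on differential polynomials}
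Let $K$ be a valued differential field of equicharacteristic zero with small derivation. For $P\in K\{Y\}$, let $vP$ be the least valuation of a coefficient, and put $P_{+a}=P(a+Y)$ and $P_{\times g}=P(gY)$.

\begin{fact}[{\cite[Sections~4.4, 4.5, Theorem~6.0.1, Corollary~6.1.3, Lemma~6.4.1]{ADH17}}]\label{fact:poly}
Let $P,Q\in K\{Y\}$ be nonzero and $g\in K^\times$.
\begin{enumerate}
\item $\partial\cO\subseteq\cO$. If $g^\dagger\preceq1$, then $g^{(n)}\preceq g$; if $g^\dagger\succ1$, then $g^{(n)}\asymp g(g^\dagger)^n$.
\item $vP_{+a}=vP$ for $a\preceq1$, and $v_P(vg):=vP_{\times g}$ depends only on $vg$. If the derivation of $\kk$ is nontrivial, then $vP(u)=vP$ for all $u$ in some nonzero residue class.
\item If $P$ is homogeneous of degree $d$, then $v_P(\alpha)-v_P(\beta)=d(\alpha-\beta)+o(\alpha-\beta)$ for $\alpha\neq\beta$.
\item \textup{(Equalizer Theorem)} If $P,Q$ are homogeneous of different degrees and $\Gamma$ is divisible, then $v_P(\gamma)=v_Q(\gamma)$ for exactly one $\gamma\in\Gamma$.
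\end{enumerate}
\end{fact}

\subsection{Background on $T$-convex $T$-differential fields}
A \textbf{$T$-derivation} is a map obeying the chain rule for all $\cL(\emptyset)$-definable $\cC^1$-functions with open domain. By~\cite[Lemma~2.13]{FK21}, a $T$-derivation on $E$ extends uniquely to $E\langle A\rangle$ with prescribed values on an $\cL(E)$-independent set $A$. The $\Ld$-theory $\Td$ of models of $T$ with a $T$-derivation has a model completion $\TdG$~\cite{FK21}. Each $\kk\models\TdG$ satisfies $(\kk^\times)^\dagger=\kk$ and is \textbf{linearly surjective}, that is, all nonzero linear differential operators over $\kk$ are surjective.

A model of the $\LdO$-theory $\Tsm$ is a model of $T$ with a $T$-convex valuation ring and a small $T$-derivation; $\TdO$ adds the axiom $\cO\neq K$. An \emph{extension} of such a structure is again a model of $\Tsm$, unless we say otherwise.

Put $J_ny=(y,y',\dots,y^{(n-1)})$. A \textbf{function of order $n$} over $K$ is one of the form $F=Y_n-I(Y_0,\dots,Y_{n-1})$ with $I$ an $\cL(K)$-definable function, and we write $F[y]=F(J_{n+1}y)$. (The functions in \emph{implicit form} of~\cite{Ka22,KPC} are the nonzero scalar multiples of these. The scalar plays no role below.) A nonzero homogeneous linear $A\in K\{Y\}$ \textbf{linearly approximates} $F$ on a ball if
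\[
F[z]-F[y]-A(z-y)\ \prec\ A_{\times(z-y)}
\]
for all distinct $y,z$ in the ball. Following~\cite[Lemma~3.1]{KPC}, $K\models\TdO$ is \textbf{$\Td$-henselian} if $\kk$ is linearly surjective and, whenever $A$ linearly approximates $F$ on $\{y:v(y-a)>\gamma\}$ and $vF[a]>v_A(\gamma)$, this ball contains some $b$ with $F[b]=0$ and $vA_{\times(b-a)}\geq vF[a]$.

\begin{fact}[{\cite[Corollary~6.4]{Ka22}, \cite[Corollaries~3.3, 3.16, Propositions~3.11, 7.1]{KPC}}]\label{fact:KPC}
Let $K\models\TdO$.
\begin{enumerate}
\item If $\kk$ is linearly surjective, then $K$ has a spherically complete immediate extension, and each such extension is $\Td$-henselian.
\item If $K$ is $\Td$-henselian, then $(1+\fm)^\dagger=\fm$.
\item Each $\Td$-extension of $\kk$ is the residue field of an extension of $K$ with value group $\Gamma$.
\item Let $K,K^*$ be $\Td$-henselian extensions of $E\models\Tsm$ and $a\in\kk\setminus\kk_E$. Then $E$ has an extension $E_1\subseteq K$ with residue field $\kk_E\dgen{a}$ and value group $\Gamma_E$ such that each $\Ld$-embedding $\kk_E\dgen{a}\to\kk^*$ over $\kk_E$ is induced by an embedding $E_1\to K^*$ over $E$.
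\end{enumerate}
\end{fact}

Suppose that $K\models\TdO$ and that the derivation of $\kk$ is nontrivial. Let $(a_\rho)$ be a divergent pseudocauchy sequence (pc-sequence) in $K$. We put $g_\rho=a_{\rho+1}-a_\rho$ and $\gamma_\rho=vg_\rho$. Dropping initial terms, we assume that $(\gamma_\rho)$ is strictly increasing and that $v(a_\sigma-a_\rho)=\gamma_\rho$ for $\sigma>\rho$. For an extension $M$ of $K$, set
\[
B_\rho(M)\ =\ \{y\in M:v(y-a_\rho)\geq\gamma_\rho\}.
\]
The pseudolimits of $(a_\rho)$ in $M$ are the elements of $\bigcap_\rho B_\rho(M)$. A function $F$ of order $n$ \textbf{vanishes} at $(a_\rho)$ if for each $\rho$ there is $\sigma$ with $vF[y]\geq\gamma_\rho$ for all $y\in B_\sigma(K)$. This restates the definition in~\cite[Section~3.3]{KPC}: for $y=a+dz$ with $z\prec1$, the element required there to be infinitesimal is $z^{(n)}-F[y]/d$. A vanishing function of least order is a \textbf{minimal function} of $(a_\rho)$.

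\begin{fact}[{\cite[Propositions~6.1, 6.2]{Ka22}}]\label{fact:pc}
If no function vanishes at $(a_\rho)$, then each pseudolimit $\ell$ in an extension of $K$ generates an immediate extension $K\dgen{\ell}$, and $(K\dgen{\ell},\ell)$ is unique up to isomorphism over $K$. If $F$ is a minimal function of $(a_\rho)$, then the same holds for the pseudolimits $\ell$ with $F[\ell]=0$, and such a pseudolimit exists in some extension.
\end{fact}

\section{The $\Td$-hensel configuration property}\label{sec:config}

Until Theorem~\ref{thm:unique}, we fix $K\models\TdO$ with nontrivial derivation on $\kk$ and a divergent pc-sequence $(a_\rho)$ in $K$ as above. The set
\[
S\ =\ \{\gamma\in\Gamma:\gamma\leq\gamma_\rho\text{ for some }\rho\}
\]
is downward closed and has no largest element.

\subsection{Jets of pseudolimits}
For $g\in K^\times$, let $W_n(g)$ be the lower triangular matrix with entries $\binom{i}{j}g^{(i-j)}$ for $0\leq j\leq i<n$. The Leibniz rule gives $J_n(gy)=W_n(g)J_ny$ and $W_n(gh)=W_n(g)W_n(h)$. If $g\preceq 1$, then $W_n(g)$ has entries in $\cO$. Hence in any $\TO$-extension $M$ of $K$,
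\begin{equation}\label{eq:lattice}
W_n(h)\cO_M^n\ \subseteq\ W_n(g)\cO_M^n\qquad\text{for $g,h\in K^\times$ with $h\preceq g$.}
\end{equation}
Consider the $\LO(K)$-definable sets
\[
X_{n,\rho}(M)\ =\ J_na_\rho+W_n(g_\rho)\cO_M^n,
\]
and put $X_n(M)=\bigcap_\rho X_{n,\rho}(M)$. The identities above and the triangular shape of $W_n$ give:
\begin{enumerate}[label=(X\arabic*)]
\item If $M\models\TdO$ extends $K$ and $y\in B_\rho(M)$, then $J_ny\in X_{n,\rho}(M)$.
\item The sets $X_{n,\rho}(M)$ decrease with $\rho$, and each contains the line segment between any two of its points.
\item $X_{n+1,\rho}(M)$ projects onto $X_{n,\rho}(M)$. Its fiber over $x$ is a ball $e+g_\rho\cO_M$ with $e\in K\langle x\rangle$.
\end{enumerate}

\begin{lemma}\label{lem:type}
Suppose that no function of order less than $n$ vanishes at $(a_\rho)$.
\begin{enumerate}
\item The conditions $x\in X_{n,\rho}$ determine a complete $\LO$-type $p_n$ over $K$. Each realization $x$ of $p_n$ is $\cL(K)$-independent, and $K\langle x\rangle$ is immediate over $K$.
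\item A function $F=Y_n-I$ of order $n$ vanishes at $(a_\rho)$ if and only if $(x,I(x))\in X_{n+1}$ for $x\models p_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first deduce (ii) from (i). Let $\theta_\rho(x)$ express that $(x,I(x))\in X_{n+1,\rho}$. For $y\in B_\rho(K)$, properties (X1) and (X3) show that $\theta_\rho(J_ny)$ is equivalent to $vF[y]\geq\gamma_\rho$. By (i) and compactness, whichever of $\theta_\rho$ and $\neg\theta_\rho$ lies in $p_n$ holds throughout $X_{n,\sigma}$ for all large $\sigma$. So $F$ vanishes exactly when every $\theta_\rho$ lies in $p_n$.

We prove (i) by induction, the case $n=0$ being trivial. Assume (i) for $n$, suppose that no function of order $n$ vanishes, and let $x\models p_n$. The fibers of the sets $X_{n+1,\rho}$ over $x$ form a chain of closed balls of $K\langle x\rangle$. Every element of $K\langle x\rangle$ has the form $I(x)$, so by (ii) this chain has empty intersection in $K\langle x\rangle$. Fact~\ref{fact:simple}(i) now gives (i) for $n+1$.
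\end{proof}

The immediacy in (i) is also proved in~\cite[Lemma~5.5]{Ka22}. What we gain from the sets $X_{n,\rho}$ is the convexity in (X2), which lets us use the o-minimal mean value theorem.

\subsection{Comparing first and second derivatives}
In this subsection and the next, $F=Y_r-I$ is a minimal function of $(a_\rho)$. Since $(a_\rho)$ diverges, $r\geq1$. Using Fact~\ref{fact:pc}, fix an immediate extension $L$ of $K$ and a pseudolimit $\ell\in L$ with $F[\ell]=0$. By Lemma~\ref{lem:type}(ii), (X1), and (X3),
\begin{equation}\label{eq:small}
vF[b]\geq\gamma_\rho\quad\text{for all $\rho$ and all pseudolimits $b$ in extensions of $K$.}
\end{equation}
By Lemma~\ref{lem:type}(i), for each $\cL(K)$-definable function $G$ the type $p_r$ contains either $G(x)=0$ or $G(x)\sim c$ for some $c\in K^\times$. Thus
\begin{equation}\label{eq:rv}
G(x)=G(\tilde x)=0\quad\text{or}\quad G(x)\sim G(\tilde x),\qquad\text{for all }x,\tilde x\in X_r(M).
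\end{equation}
Realizations of $p_r$ are $\cL(K)$-independent, so they lie in an $\cL(K)$-definable open set $U$ on which $I$ is $\cC^2$. Writing $I_i$ and $I_{ij}$ for the partial derivatives of $I$, we put for $x\in U$
\[
A_x\ =\ Y^{(r)}-\sum_{i<r}I_i(x)Y^{(i)},\qquad H_x\ =\ \sum_{i,j<r}I_{ij}(x)Y^{(i)}Y^{(j)}.
\]
Given $g\in K^\times$, let $w_0,\dots,w_{r-1}\in K^r$ be the columns of $W_r(g)$, and let $D_k$ be the directional derivative along $w_k$. Then
\begin{equation}\label{eq:conj}
(A_x)_{\times g}\ =\ gY^{(r)}+\sum_{j<r}c_j(x)Y^{(j)},\qquad (H_x)_{\times g}\ =\ -\sum_{j,k<r}D_kc_j(x)Y^{(j)}Y^{(k)},
\end{equation}
where $c_j=\binom{r}{j}g^{(r-j)}-D_jI$. The functions $c_j$ are $\cL(K)$-definable because $g\in K$. Since $D_kc_j=D_jc_k$, we have $v(H_x)_{\times g}=\min_{j,k}vD_kc_j(x)$.

Let $A,H\in L\{Y\}$ be $A_x,H_x$ for $x=J_r\ell$. For $\gamma\in\Gamma=\Gamma_L$, set
\[
\alpha(\gamma)\ =\ \gamma-v_A(\gamma)\ \geq\ 0,\qquad \beta(\gamma)\ =\ v_H(\gamma)-\gamma,
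\]
with $\beta=\infty$ if $H=0$. For $\delta\neq0$, Fact~\ref{fact:poly}(iii) gives
\begin{equation}\label{eq:slopes}
\alpha(\gamma+\delta)\ =\ \alpha(\gamma)+o(\delta),\qquad\beta(\gamma+\delta)\ =\ \beta(\gamma)+\delta+o(\delta).
\end{equation}

\begin{lemma}\label{lem:beyond}
If $\gamma\in\Gamma\setminus S$, then $\gamma-\alpha(\gamma)\notin S$ and $\beta(\gamma)>-\alpha(\gamma)$.
\end{lemma}
\begin{proof}
Put $x=J_r\ell$. As $L$ is immediate over $K$, Fact~\ref{fact:poly}(ii) gives $g\in K$ with $vg=\gamma$ and $vA(g)=v_A(\gamma)$. Then $\ell+g$ is a pseudolimit of $(a_\rho)$. By the mean value theorem and (X2),
\[
F[\ell+g]\ =\ F[\ell+g]-F[\ell]\ =\ A_\xi(g)\qquad\text{for some }\xi\in X_r(L).
\]
By \eqref{eq:rv}, $vA_\xi(g)=vA(g)=\gamma-\alpha(\gamma)$, and this lies outside $S$ by \eqref{eq:small}.

Let $j,k<r$. By \eqref{eq:lattice} we have $x+w_k\in X_r(L)$, so $c_j(x+w_k)-c_j(x)=D_kc_j(\xi)$ for some $\xi\in X_r(L)$. Applying \eqref{eq:rv} to $c_j$ and to $D_kc_j$, we find that $D_kc_j(x)=0$ or $D_kc_j(x)\prec c_j(x)$. In both cases $vD_kc_j(x)>v_A(\gamma)$. Hence $v_H(\gamma)>v_A(\gamma)$, which is the second assertion.
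\end{proof}

\begin{lemma}\label{lem:margin}
There is $\gamma\in S$ with $\beta(\gamma)>r\alpha(\gamma)$.
\end{lemma}
\begin{proof}
We may assume that $H\neq0$. We claim that for all $\gamma\in\Gamma$ and $n\in\mathbb{N}$,
\begin{equation}\label{eq:sides}
\gamma\notin S\ \Longrightarrow\ \gamma-n\alpha(\gamma)\notin S,\qquad\qquad\gamma\in S\ \Longrightarrow\ \gamma+n\alpha(\gamma)\in S.
\end{equation}
Put $\delta=\alpha(\gamma)$; there is nothing to prove if $\delta=0$. Otherwise, \eqref{eq:slopes} gives $\alpha(\eta)>\delta/2$ for every $\eta\in\gamma+\Q\delta$. For such $\eta$, Lemma~\ref{lem:beyond} shows that $\eta\notin S$ implies $\eta-\delta/2\notin S$. Iterating this proves both implications.

Next we show that $\beta(\gamma)>0$ for $\gamma\notin S$. Again put $\delta=\alpha(\gamma)$. If $\delta=0$, this is Lemma~\ref{lem:beyond}. If $\delta>0$, then by \eqref{eq:sides} that lemma applies to $\gamma-2\delta$, so
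\[
\beta(\gamma)\ =\ \beta(\gamma-2\delta)+2\delta+o(\delta)\ >\ -\alpha(\gamma-2\delta)+2\delta+o(\delta)\ =\ \delta+o(\delta)\ >\ 0.
\]

The Equalizer Theorem, applied in $L$ to $H$ and $Y$, shows that $\beta$ has a zero in $\Gamma_L=\Gamma$. By the previous paragraph this zero lies in $S$. Since $\beta$ is strictly increasing and $S$ has no largest element, there is $\eta\in S$ with $\beta(\eta)>0$. Put $\delta=\alpha(\eta)$ and $\gamma=\eta+(r+1)\delta$, so $\gamma\in S$ by \eqref{eq:sides}. If $\delta=0$, we are done. If $\delta>0$, then $\beta(\gamma)>(r+1)\delta+o(\delta)$, whereas $r\alpha(\gamma)=r\delta+o(\delta)$.
\end{proof}

\subsection{Linear approximation in all extensions}
The next lemma turns an estimate at one radius into estimates at all radii, including those outside $\Gamma$.

\begin{lemma}\label{lem:twist}
Let $M\models\TdO$ and $\mu\in M$ with $\mu\succeq1$. Let $P=Y^{(r)}+\sum_{j<r}b_jY^{(j)}$ and $R=\sum_{j<r}d_jY^{(j)}$, where $b_j,d_j\in M$ satisfy $b_j\preceq\mu$ and $d_j\prec\mu^{-r}$. Then $R(h)\prec P_{\times h}$ for all $h\in M^\times$.
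\end{lemma}
\begin{proof}
Both $h$ and $P(h)$ are coefficients of $P_{\times h}$. We use Fact~\ref{fact:poly}(i). If $h^\dagger\preceq\mu$, then $h^{(j)}\preceq h\mu^j$ for all $j$, so $R(h)\prec h$. If $h^\dagger\succ\mu$, then $\mu h^{(j)}\prec h^{(r)}$ for all $j<r$, so $R(h)\prec h^{(r)}\sim P(h)$.
\end{proof}

\begin{theorem}\label{thm:config}
There are an index $\rho$ and a monic homogeneous linear $A_0\in K\{Y\}$ of order $r$ such that $A_0$ linearly approximates $F$ on $B_\rho(M)$ for every extension $M$ of $K$.
\end{theorem}
\begin{proof}
Take $\gamma$ as in Lemma~\ref{lem:margin}, and $g,\mu\in K$ with $vg=\gamma$ and $v\mu=-\alpha(\gamma)$. With the notation of \eqref{eq:conj} for this $g$, the $\LO(K)$-conditions
\[
x\in U,\qquad c_j(x)\preceq g\mu,\qquad D_kc_j(x)\prec g\mu^{-r}\qquad(j,k<r)
\]
hold at $J_r\ell$, so they belong to $p_r$. By compactness there is $\rho$ with $\gamma_\rho\geq\gamma$ such that they hold on $X_{r,\rho}(M)$ for every $M$. Put $x_0=J_ra_\rho$ and $A_0=A_{x_0}$.

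Let $y\neq z$ lie in $B_\rho(M)$. The mean value theorem gives $\xi\in X_{r,\rho}(M)$ with $F[z]-F[y]=A_\xi(z-y)$. By \eqref{eq:lattice}, $\xi-x_0$ is an $\cO_M$-linear combination of $w_0,\dots,w_{r-1}$. A second use of the mean value theorem therefore gives $c_j(\xi)-c_j(x_0)\prec g\mu^{-r}$ for all $j<r$. Now Lemma~\ref{lem:twist} applies to
\[
P=g^{-1}(A_0)_{\times g},\qquad R=g^{-1}(A_\xi-A_0)_{\times g},\qquad h=(z-y)/g,
\]
and yields $F[z]-F[y]-A_0(z-y)=gR(h)\prec gP_{\times h}=(A_0)_{\times(z-y)}$.
\end{proof}

In the terminology of~\cite[Section~4.2]{KPC}, the class of all models of $\TdO$ thus has the $\Td$-hensel configuration property.

\begin{corollary}\label{cor:root}
If a $\Td$-henselian extension $M$ of $K$ contains a pseudolimit of $(a_\rho)$, then it contains a pseudolimit $b$ with $F[b]=0$.
\end{corollary}
\begin{proof}
Let $a\in M$ be a pseudolimit and take $\rho,A_0$ from Theorem~\ref{thm:config}. As $A_0$ is monic, \eqref{eq:small} gives $vF[a]>\gamma_\sigma\geq v_{A_0}(\gamma_\sigma)$ for all $\sigma$. Using $\Td$-henselianity on $\{y:v(y-a)>\gamma_\rho\}\subseteq B_\rho(M)$, we get $b$ with $F[b]=0$ and $v(A_0)_{\times(b-a)}>v_{A_0}(\gamma_\sigma)$ for all $\sigma$. Since $v_{A_0}$ is increasing, $v(b-a)>\gamma_\sigma$ for all $\sigma$.
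\end{proof}

\subsection{Uniqueness}
We now argue as in~\cite[Theorems~3.28, 4.6]{KPC}.

\begin{theorem}\label{thm:unique}
Let $K\models\TdO$ have linearly surjective differential residue field.
\begin{enumerate}
\item Let $M$ be a $\Td$-henselian extension of $K$ that is spherically complete or $|\Gamma|^+$-saturated. Then every immediate extension of $K$ embeds into $M$ over $K$.
\item All spherically complete immediate extensions of $K$ are isomorphic over $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Fact~\ref{fact:KPC}(i), it suffices in (i) to embed a spherically complete, hence $\Td$-henselian, immediate extension $N$. Take a maximal embedding over $K$ of an intermediate model $E$ into $M$, and identify $E$ with its image. If $E\neq N$, then some divergent pc-sequence in $E$ has a pseudolimit in $N$. It also has one in $M$, by the hypothesis on $M$. If the sequence has a minimal function over $E$, then Corollary~\ref{cor:root} lets us choose both pseudolimits to be zeros of it. In either case Fact~\ref{fact:pc} extends the embedding, a contradiction. Part (ii) follows, because a spherically complete field has no proper immediate extension.
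\end{proof}

For trivially valued $K$, uniqueness is obvious. Theorem~\ref{thm:config} also removes the configuration hypothesis from the other results of~\cite[Section~3.5]{KPC}. For instance, every asymptotic model of $\TdO$ with linearly surjective residue field has a unique $\Td$-henselization.

\section{Pure valued differential fields}\label{sec:pure}

In this section only, $K$ is a valued differential field of equicharacteristic zero with small derivation, nontrivial valuation, and nontrivial derivation on $\kk$. Extensions are valued differential field extensions with small derivation. Let $(a_\rho)$ be a divergent pc-sequence in $K$, with $g_\rho$ and $\gamma_\rho$ as before, and let $\ell$ be a pseudolimit in some extension.

The \emph{dominant part} of a nonzero $P\in K\{Y\}$ is the image in $\kk\{Y\}$ of a scalar multiple of $P$ of valuation $0$, and $\ddeg P$ is its degree. By~\cite[Corollaries~6.6.6, 6.6.7]{ADH17}, $\ddeg P_{\times g}\leq\ddeg P_{\times h}$ when $g\preceq h$, and $\ddeg P_{+a_\rho,\times g_\rho}=\ddeg P_{+\ell,\times g_\rho}$. The eventual value of this nonincreasing sequence is denoted by $\ddeg_{\ba}P$.

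The \emph{complexity} of $P\notin K$ is the triple formed by its order $r$, its degree in $Y^{(r)}$, and its total degree; triples are compared lexicographically. A \emph{minimal differential polynomial} of $(a_\rho)$ is a $G\in K\{Y\}$ of least complexity such that $G(b_\sigma)$ pseudoconverges to $0$ for some pc-sequence $(b_\sigma)$ in $K$ equivalent to $(a_\rho)$.

\begin{lemma}\label{lem:ddeg}
If $Q\in K\{Y\}$ is nonzero and $\ddeg_{\ba}Q\geq1$, then $Q(b_\rho)$ pseudoconverges to $0$ for some pc-sequence $(b_\rho)$ in $K$ equivalent to $(a_\rho)$.
\end{lemma}
\begin{proof}
Put $R=Q_{+\ell}-Q(\ell)$. The hypothesis gives $vQ_{+\ell,\times g_\rho}=v_R(\gamma_\rho)$, which is strictly increasing in $\rho$ by Fact~\ref{fact:poly}(iii). Since $\ell-a_{\rho+1}\prec g_\rho$, Fact~\ref{fact:poly}(ii) shows that $Q_{+a_{\rho+1},\times g_\rho}$ has the same valuation. It also provides $u_\rho\in\cO^\times$ such that $b_\rho=a_{\rho+1}+g_\rho u_\rho$ satisfies $vQ(b_\rho)=v_R(\gamma_\rho)$. As $v(\ell-b_\rho)=\gamma_\rho$, the sequence $(b_\rho)$ is equivalent to $(a_\rho)$.
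\end{proof}

\begin{theorem}\label{thm:dh}
If $G$ is a minimal differential polynomial of $(a_\rho)$, then $\ddeg_{\ba}G=1$.
\end{theorem}
\begin{proof}
By~\cite[Lemma~6.9.3]{ADH17}, we may take $\ell$ in an immediate extension $L$, with $G(\ell)=0$. Let $r$ be the order of $G$, let $P=G_{+\ell}$, and let $P_i$ be the homogeneous part of $P$ of degree $i$. Since $P_0=0$, we have $d:=\ddeg_{\ba}G\geq1$. Minimality and Lemma~\ref{lem:ddeg} give $\ddeg_{\ba}(\partial G/\partial Y^{(r)})=0$. So this partial derivative does not vanish at $\ell$, and $P_1\neq0$.

Suppose that $d\geq2$. We work in an algebraic closure of $L$, which has value group $\Q\Gamma$ and has small derivation by~\cite[Proposition~6.2.1]{ADH17}. For each $i<d$ with $P_i\neq0$, the function $v_{P_d}-v_{P_i}$ is strictly increasing, and it has a zero $\eta_i\in\Q\Gamma$ by the Equalizer Theorem. It is nonpositive at $\gamma_\rho$ for all large $\rho$, so $\eta_i\geq\gamma_\rho$ for all $\rho$. Let $\eta$ be the least of the $\eta_i$. Choose $n\geq1$, $c\in K^\times$ with $vc=n\eta$, and $g$ with $g^n=c$. Then $v_{P_d}(\eta)\leq v_{P_i}(\eta)$ for all these $i$, so $\ddeg P_{\times g}\geq d\geq 2$. Some partial derivative of the dominant part of $P_{\times g}$ therefore has positive degree. That is, there is $j\leq r$ with
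\[
\ddeg\frac{\partial(P_{\times g})}{\partial Y^{(j)}}\ \geq\ 1.
\]
By the chain rule,
\[
\frac{\partial(P_{\times g})}{\partial Y^{(j)}}\ =\ g\,Q_{+\ell,\times g},\qquad\text{where}\quad Q\ =\ \sum_{i=j}^r\binom{i}{j}\frac{g^{(i-j)}}{g}\frac{\partial G}{\partial Y^{(i)}}.
\]
Since $g^\dagger=c^\dagger/n\in K$, all the quotients $g^{(m)}/g$ lie in $K$, and so $Q\in K\{Y\}$. From $g\preceq g_\rho$ for all $\rho$ we get $\ddeg_{\ba}Q\geq1$. But $Q$ has order at most $r$, its degree in $Y^{(r)}$ is at most that of $G$, and its total degree is less than that of $G$. In view of Lemma~\ref{lem:ddeg}, this contradicts the minimality of $G$.
\end{proof}

The conclusion of Theorem~\ref{thm:dh}, for all $(a_\rho)$ and $G$, is the \emph{differential-henselian configuration property} of van den Dries and Pynn-Coates. They proved the next statement under the assumption that every field as above with value group $\Gamma$ has this property~\cite[Theorem~4.2]{DPC19}. That assumption now always holds.

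\begin{corollary}
Suppose that $\kk$ is linearly surjective. Then $K$ has only one maximal immediate extension up to isomorphism over $K$. The same is true of its immediate extensions that are differentially algebraic over $K$ and differential-algebraically maximal.
\end{corollary}

\section{An AKE theorem for scaled fields}\label{sec:AKE}

\subsection{Scales}
We regard a scale as a binary relation on $K^\times$, and let $\Tsc$ be the theory of scaled fields in the language $\LdO\cup\{\trianglelefteq\}$. For any scale, $[\alpha+\beta]\leq\max\{[\alpha],[\beta]\}$. If $[\alpha]<[\beta]$, then $\alpha+\beta$ has the sign and class of $\beta$.

In the archimedean scale, $\alpha\trianglelefteq\beta$ means that $|\alpha|\leq\lambda|\beta|$ for some $\lambda\in\Lambda$. It satisfies (S3) in every $K\models\Tsm$. Indeed, if $g^\dagger\succ1$, then $vg\neq0$, and we may assume that $0<g\prec1$. For each $\lambda\in\Lambda^{>0}$ we have $\lambda g^\lambda g^\dagger=(g^\lambda)'\prec1$, so $|v(g^\dagger)|<\lambda vg$.

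Let $K$ be a scaled field. Since $(\cO^\times)^\dagger\subseteq\cO$, there is a $\Lambda$-linear map
\[
\chi\colon\Gamma\to K/\cO,\qquad \chi(vg)=g^\dagger+\cO.
\]
Put $\|s\|=[vs]$ for $s\succ1$ and $\|s\|=[0]$ for $s\in\cO$. This depends only on $s+\cO$, which we often denote by $s$ as well, and $\|s+t\|\leq\max\{\|s\|,\|t\|\}$. Axiom (S3) says that $\|\chi\gamma\|<[\gamma]$ for all $\gamma\neq0$. We call $K$ \textbf{closed} if
\begin{enumerate}[label=(C\arabic*)]
\item $K$ is nontrivially valued and $\Td$-henselian, and $(\kk^\times)^\dagger=\kk$;
\item for all $\gamma>0$ and $s\in K/\cO$ with $\|s\|<[\gamma]$, there is $\delta$ with $0<\delta<\gamma$ and $\chi\delta=s$.
\end{enumerate}
These conditions are first-order. By (C1) and Fact~\ref{fact:KPC}(ii), a closed field satisfies $(\cO^\times)^\dagger=\cO$. So if $\chi\gamma=s+\cO$ in a closed field, then there is $f$ of either sign with $vf=\gamma$ and $f^\dagger=s$.

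Let $\Gamma,\Gamma^*$ be ordered $\Lambda$-vector spaces with scales that agree on a common subspace $\Gamma_0$. Let $\phi\colon[\Gamma]\to[\Gamma^*]$ be an order embedding over $[\Gamma_0]$, and let $\gamma\in\Gamma\setminus\Gamma_0$. We say that $\gamma^*\in\Gamma^*$ \textbf{matches} $\gamma$ over $D\subseteq\Gamma_0$ if, for each $\delta\in D$, the element $\gamma^*-\delta$ has the sign of $\gamma-\delta$ and has class $\phi[\gamma-\delta]$.

\begin{lemma}\label{lem:match}
Let $D\subseteq\Gamma_0$ be finite and nonempty.
\begin{enumerate}
\item Some $\gamma^*\in\Gamma^*$ matches $\gamma$ over $D$.
\item Suppose $\Gamma^*$ is the value group of a closed field $K^*$, and $s\in K^*/\cO^*$ satisfies $\|s-\chi\delta\|<\phi[\gamma-\delta]$ for all $\delta\in D$. Then we can also arrange that $\chi\gamma^*=s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), translate and change signs so that $\gamma>0$ and $0$ is an element of $D$ nearest to $\gamma$. Each positive $\delta\in D$ then satisfies $\delta\geq2\gamma$, and hence $[\delta]\geq\phi[\gamma]$ in $[\Gamma^*]$. So we can choose $\gamma^*>0$ of class $\phi[\gamma]$ with $2\gamma^*\leq\delta$ for all positive $\delta\in D$. For such $\delta$, both $\gamma-\delta$ and $\gamma^*-\delta$ are negative of class $[\delta]$. For $\delta\leq0$, both are positive, and their classes are $\max\{[\gamma],[\delta]\}$ and its image under $\phi$.

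For (ii), let $\eta$ match $\gamma$ over $D$, let $\delta\in D$ be nearest to $\eta$, and put $\varepsilon=|\eta-\delta|/2$. Every element of $(\eta,\eta+\varepsilon)$ matches $\gamma$ over $D$. Moreover,
\[
\|s-\chi\eta\|\ \leq\ \max\{\|s-\chi\delta\|,\|\chi(\eta-\delta)\|\}\ <\ [\varepsilon].
\]
By (C2) there is $\xi\in(0,\varepsilon)$ with $\chi\xi=s-\chi\eta$. Take $\gamma^*=\eta+\xi$.
\end{proof}

\subsection{Extending embeddings}
A \emph{scaled subfield} is a substructure that is a model of $\Tsc$. The iteration of logarithmic derivatives at the end of the next proof is adapted from~\cite[Section~16.1]{ADH17}.

\begin{proposition}\label{prop:embed}
Let $K,K^*$ be closed, with $K^*$ being $|K|^+$-saturated, and let $\iota\colon E\to K^*$ be an embedding of a scaled subfield $E$ of $K$. Let $\psi\colon\kk\to\kk^*$ be an $\Ld$-embedding and $\phi\colon[\Gamma]\to[\Gamma^*]$ an order embedding, both extending the maps induced by $\iota$. Then $\iota$ extends to an embedding $K\to K^*$ that induces $\psi$ and $\phi$.
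\end{proposition}
\begin{proof}
By Zorn's lemma, we may assume that $\iota$ has no proper extension compatible with $\psi$ and $\phi$. We identify $E$ with $\iota(E)$ and suppose that $E\neq K$.

An extension of $\iota$ that does not enlarge the value group automatically respects $\phi$. So $\kk_E=\kk$ by Fact~\ref{fact:KPC}(iv). By Theorem~\ref{thm:unique}(i), $E$ then has no proper immediate extension inside $K$. Hence, by Fact~\ref{fact:pc} and Corollary~\ref{cor:root}, no divergent pc-sequence in $E$ has a pseudolimit in $K$. (These last two statements are trivial if $\Gamma_E=\{0\}$.) It follows that
\begin{equation}\label{eq:best}
\text{for each $y\in K\setminus E$ there is $b\in E$ with $v(y-b)\notin\Gamma_E$.}
\end{equation}
Otherwise $v(y-E)$ would be a subset of $\Gamma_E$, with no largest element because $\kk_E=\kk$, and $y$ would be such a pseudolimit.

Lemma~\ref{lem:match} and saturation give the following principle.
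\begin{itemize}
\item[$(*)$] If $\gamma\in\Gamma\setminus\Gamma_E$ and $s\in K^*$ satisfy $\|s-\chi\delta\|<\phi[\gamma-\delta]$ for all $\delta\in\Gamma_E$, then there is $f^*\in K^*$ of prescribed sign such that $(f^*)^\dagger=s$ and $vf^*$ matches $\gamma$ over $\Gamma_E$.
\end{itemize}

\emph{Case 1: $\chi\gamma=s+\cO$ for some $\gamma\in\Gamma\setminus\Gamma_E$ and $s\in E$.} Take $f>0$ in $K$ with $vf=\gamma$ and $f^\dagger=s$. For $\delta\in\Gamma_E$, the class $\|s-\chi\delta\|=\|\chi(\gamma-\delta)\|$ lies in $[\Gamma_E]$ and is less than $[\gamma-\delta]$. So $(*)$ applies and gives $f^*>0$. By Fact~\ref{fact:simple}(iii), $f\mapsto f^*$ defines an $\LO$-embedding $E\langle f\rangle\to K^*$ over $E$. It is compatible with $\psi$ and $\phi$, and it commutes with $\partial$ because $f'=sf$ and $(f^*)'=sf^*$. This contradicts maximality.

\emph{Case 2: there are no such $\gamma$ and $s$.} By \eqref{eq:best}, we can recursively choose $f_n\in K^\times$ and $b_n\in E$ with
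\[
\gamma_n:=vf_n\notin\Gamma_E,\qquad f_n^\dagger=b_n+f_{n+1},\qquad f_{n+1}\succ1.
\]
Let $\delta=vg$ with $g\in E^\times$. Then $\chi(\gamma_n-\delta)$ is represented by $(b_n-g^\dagger)+f_{n+1}$, a sum of two terms of different valuations. Thus (S3) gives
\begin{equation}\label{eq:sep}
\max\{\|b_n-\chi\delta\|,[\gamma_{n+1}]\}\ <\ [\gamma_n-\delta]\qquad\text{for all $n$ and all $\delta\in\Gamma_E$.}
\end{equation}
We claim that there are $f_n^*\in K^*$ such that, for all $n$, the element $f_n^*$ has the sign of $f_n$, its value $\gamma_n^*$ matches $\gamma_n$ over $\Gamma_E$, and $(f_n^*)^\dagger=b_n+f_{n+1}^*$. By saturation, it suffices to achieve this for $n\leq N$, leaving out the equation for $n=N$. Choose $f_N^*$ by $(*)$ with $s=b_N$. Then choose $f_{N-1}^*,\dots,f_0^*$ in this order, using $(*)$ with $s=b_n+f_{n+1}^*$. The hypothesis of $(*)$ holds each time by \eqref{eq:sep}, since $\|f_{n+1}^*\|=\phi[\gamma_{n+1}]$. This proves the claim.

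By \eqref{eq:sep}, we have $[\gamma_0]>[\gamma_1]>\cdots$, and a finite sum $\delta+\sum_{n\geq m}\lambda_n\gamma_n$ with $\delta\in\Gamma_E$ and $\lambda_m\neq0$ has the sign and class of $\delta+\lambda_m\gamma_m$. The same holds for the $\gamma_n^*$. So the $\gamma_n$ are $\Lambda$-linearly independent over $\Gamma_E$, and $\gamma_n\mapsto\gamma_n^*$ defines an embedding of ordered vector spaces over $\Gamma_E$ compatible with $\phi$. By repeated use of Fact~\ref{fact:simple}(iii), the $f_n$ are $\cL(E)$-independent and $f_n\mapsto f_n^*$ defines an $\LO$-embedding $E\langle f_0,f_1,\dots\rangle\to K^*$. The equations $f_n'=f_n(b_n+f_{n+1})$ and their starred versions show that its domain is closed under $\partial$ and that it commutes with $\partial$. Again maximality is contradicted.
\end{proof}

\begin{theorem}\label{thm:AKE}
Let $K,K^*$ be closed fields with a common scaled subfield $E$. Then $K\equiv_EK^*$ if and only if $\kk\equiv_{\kk_E}\kk^*$ as $\Ld$-structures and $[\Gamma]\equiv_{[\Gamma_E]}[\Gamma^*]$ as ordered sets. In particular, the theory of a closed field is determined by the theories of $\kk$ and $[\Gamma]$.
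\end{theorem}
\begin{proof}
The conditions are necessary since $\kk$ and $[\Gamma]$ are interpretable in $K$. For the converse, call an embedding of a scaled subfield of one closed field into another \emph{good} if it induces partial elementary maps on residue fields and chains. By Proposition~\ref{prop:embed}, the good embedding $E\to K^*$ extends to a good embedding of $K$ into a sufficiently saturated elementary extension $K_1^*$ of $K^*$. Its inverse is good, and so extends to a good embedding of $K_1^*$ into an elementary extension $K_2$ of $K$. Continuing alternately and taking unions, we obtain an isomorphism over $E$ between elementary extensions of $K$ and $K^*$. For the last statement, let $E$ be the prime model of $T$, with trivial valuation and derivation.
\end{proof}

\section{The model completion of the theory of scaled fields}\label{sec:mc}

Let $\Tscs$ be the theory of closed fields such that $\kk\models\TdG$ and the nonzero classes in $[\Gamma]$ form a dense order without endpoints.

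\subsection{Constructing closed extensions}
In the next two statements, $K$ is a scaled field and $C\supseteq[\Gamma]$ is a chain with least element $[0]$ and at least one other element.

\begin{lemma}\label{lem:adjoin}
Suppose that $\Gamma\neq\{0\}$, and let $c\in C$ and $s\in K$ satisfy $\|s\|<c$. Then $K$ has a scaled extension $L=K\langle f\rangle$ with $\kk_L=\kk$ and $[\Gamma_L]=[\Gamma]\cup\{c\}$ such that $f^\dagger=s$ and $0<vf<\gamma$ for all positive $\gamma\in\Gamma$ with $[\gamma]\geq c$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the convex subspace $\{\delta\in\Gamma:[\delta]<c\}$. Compactness gives a $\TO$-extension $L=K\langle f\rangle$ with $f>0$ such that $\xi=vf$ lies above $\Delta$ and below every element of $\Gamma$ that is above $\Delta$. Then $\kk_L=\kk$ and $\Gamma_L=\Gamma\oplus\Lambda\xi$. Put
\[
[\delta+\lambda\xi]\ =\ \max\{[\delta],c\}\qquad(\delta\in\Gamma,\ \lambda\in\Lambda^\times).
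\]
This extends the scale of $\Gamma$ to a scale. Indeed, the elements of class at most $d$ form a convex subspace of $\Delta$ if $d<c$, and they form the convex subspace $\{\delta\in\Gamma:[\delta]\leq d\}+\Lambda\xi$ if $d\geq c$; also $\Delta$ is convex in $\Gamma_L$.

Extend the $T$-derivation to $L$ by $f'=sf$. If $h=gf^\lambda$ with $g\in K^\times$ and $\lambda\neq0$, then $h^\dagger=g^\dagger+\lambda s\in K$, so
\begin{equation}\label{eq:monomial}
\|h^\dagger\|\ \leq\ \max\{\|g^\dagger\|,\|s\|\}\ <\ [vh].
\end{equation}
It remains to show that the derivation of $L$ is small. For then the units of $\cO_L$ have logarithmic derivatives in $\cO_L$, and (S3) for $L$ follows from \eqref{eq:monomial} and (S3) for $K$.

Let $u\in\fm_L\setminus K$. Then $L=K\langle u\rangle$, so Fact~\ref{fact:simple}(ii) gives $b\in K$ with $v(u-b)\notin\Gamma$. As $vu=\min\{vb,v(u-b)\}$, both $b$ and $u-b$ are infinitesimal. Since $b'\prec1$, we may replace $u$ by $u-b$. Now $u\asymp h$ for some $h$ as in \eqref{eq:monomial}, and that inequality gives $h'\prec1$.

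Write $u=G(a,h)$, where $a$ is an $\cL(\emptyset)$-independent tuple from $K$ and $G(X,Y)$ is an $\cL(\emptyset)$-definable $\cC^1$-function on an open set $V\ni(a,h)$. For $y\in L$ with $(a,y)\in V$,
\[
G(a,y)'\ =\ G_0(y)+G_1(y)y',\qquad\text{where}\quad G_0(y)=\sum_i\frac{\partial G}{\partial X_i}(a,y)a_i',\quad G_1(y)=\frac{\partial G}{\partial Y}(a,y).
\]
Since $K$ has small derivation, every $y\in\fm$ with $(a,y)\in V$, $G(a,y)\prec1$, and $G_1(y)\preceq1$ satisfies $G_0(y)\prec1$. This is an $\LO(K)$-sentence, so it holds in $L$ as well. By Fact~\ref{fact:simple}(iii), $G_1(h)\preceq u/h\asymp1$. Hence $G_0(h)\prec1$, and $u'=G_0(h)+G_1(h)h'\prec1$.
\end{proof}

\begin{proposition}\label{prop:closure}
The field $K$ has a closed extension $L$ with $\kk_L\models\TdG$ and $[\Gamma_L]=C$.
\end{proposition}
\begin{proof}
If $\Gamma=\{0\}$, then $K$ has a nontrivially valued monotone extension~\cite[Corollary~7.2]{KPC}; we pass to it and give all its nonzero values the same class in $C$. By Fact~\ref{fact:KPC}(iii), we further arrange that $\kk\models\TdG$. Here and below we use that (S3) persists in extensions with the same value group.

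Put $K_0=K$. Given $K_n$, apply Lemma~\ref{lem:adjoin} successively to all pairs $(c,s)\in C\times K_n$ with $\|s\|<c$, taking unions at limit stages. Let $K_{n+1}$ be a spherically complete immediate extension of the result, and let $L=\bigcup_nK_n$. Then $L$ has residue field $\kk$ and chain $C$, and it satisfies (C2). The data $F,A,a,\gamma$ of any instance of $\Td$-henselianity in $L$ come from some $K_{n+1}$. The hypotheses on them hold in $K_{n+1}$ too, and $K_{n+1}$ is $\Td$-henselian. So $L$ satisfies (C1).
\end{proof}

\begin{theorem}\label{thm:mc}
The theory $\Tscs$ is complete and is the model completion of $\Tsc$. It eliminates quantifiers if $T$ eliminates quantifiers and is universally axiomatized.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:closure}, each scaled field $E$ extends to a model of $\Tscs$. Any two such models are elementarily equivalent over $E$ by Theorem~\ref{thm:AKE}, since $\TdG$ is the model completion of $\Td$ and dense orders without endpoints eliminate quantifiers. So $\Tscs$ is the model completion. Completeness is the case in which $E$ is the prime model of $T$. Under the additional hypothesis on $T$, every substructure of a scaled field is a scaled field, which gives quantifier elimination.
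\end{proof}

\begin{remark}
A scaled field with one nonzero class is monotone and satisfies (C2) trivially. So the same proof with a two-element chain $C$ gives the model completion for monotone fields~\cite[Theorem~7.3]{KPC}.
\end{remark}

\subsection{Distality}
In this subsection we add function symbols for all $\cL(\emptyset)$-definable functions, so that $T$ eliminates quantifiers and is universally axiomatized. This does not affect distality. Let $T^-$ be the theory of the reduct of a model of $\Tscs$ to $\LO\cup\{\trianglelefteq\}$.

\begin{lemma}\label{lem:wom}
The theory $T^-$ eliminates quantifiers and is weakly o-minimal.
\end{lemma}
\begin{proof}
Let $E$ be a common substructure of $M,M^*\models T^-$, where $M^*$ is $|M|^+$-saturated, and let $y\in M\setminus E$. For quantifier elimination it suffices to embed $E\langle y\rangle$ into $M^*$ over $E$. If $\Gamma_{E\langle y\rangle}=\Gamma_E$, any $\LO$-embedding will do, and one exists by quantifier elimination for $\TO$. Otherwise, Fact~\ref{fact:simple}(ii) lets us assume that $vy\notin\Gamma_E$. Density and saturation give an order embedding $[\Gamma_M]\to[\Gamma_{M^*}]$ over $[\Gamma_E]$. By Lemma~\ref{lem:match}(i), some element of $\Gamma_{M^*}$ matches $vy$ over $\Gamma_E$. Fact~\ref{fact:simple}(iii) then provides the embedding.

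As $\TO$ is weakly o-minimal, it remains to show that for unary $\cL(M)$-definable $F,G$, the set of $y$ with $F(y)G(y)\neq0$ and $[vF(y)]\leq[vG(y)]$ is a finite union of convex sets. Adjoining one element to $M$ adds at most one dimension to the value group. So by compactness, the pairs $(vF(y),vG(y))$ lie on finitely many $\Lambda$-affine lines in $\Gamma_M^2$. The preimage of each line is $\LO(M)$-definable, so we may treat one line at a time.

On a line, one coordinate $t$ determines the other. The condition on $t$ then either compares $[t]$ with a fixed class or has the form $[t-t_1]\leq[t-t_2]$. The latter fails exactly when $[t-t_2]<[t_1-t_2]$. In all cases it defines a convex set or the complement of one. Finally, the preimage of a convex subset of $\Gamma_M$ under $vF$ or $vG$ is a finite union of convex sets, by the monotonicity theorem for $|F|$ and $|G|$.
\end{proof}

\begin{corollary}\label{cor:distal}
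The theory $\Tscs$ is distal, and in particular has NIP.
\end{corollary}
\begin{proof}
We follow~\cite[Lemma~4.11, Theorem~4.15]{FK21}. For each $\cL(\emptyset)$-definable $G$, cell decomposition gives $\cL(\emptyset)$-definable functions $G_i$ with $G(y)'=\sum_iG_i(y)y_i'$ for all tuples $y$. So each term in $x$ is equal to an $\cL$-term in $J_nx$ for some $n$. By Theorem~\ref{thm:mc}, each formula $\theta(x)$ is therefore equivalent to $\theta^-(J_nx)$ for some $n$ and some formula $\theta^-$ without $\partial$.

Weakly o-minimal theories are distal (see~\cite[Corollary~2.30]{Si13}), so $T^-$ is distal, and NIP passes to $\Tscs$ at once. Suppose that $(a_i)_{i\in\Q}$ is indiscernible and $(a_i)_{i\neq0}$ is indiscernible over $b$. For each $n$, the same holds for $(J_na_i)$ and $J_nb$ in the reduct. By distality of $T^-$, the whole sequence $(J_na_i)_{i\in\Q}$ is indiscernible over $J_nb$ in the reduct. Hence $(a_i)_{i\in\Q}$ is indiscernible over $b$, as required.
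\end{proof}

\subsection{The original language}

\begin{theorem}\label{thm:ec}
A model $K$ of $\Tsm$ is existentially closed if and only if $K$ with its archimedean scale is a model of $\Tscs$. The theory $\Tsm$ has no model companion.
\end{theorem}
\begin{proof}
For $\alpha,\beta\in\Gamma$, write $\alpha\ll\beta$ if there is $g\in K^\times$ with $|vg|\leq|\beta|$ and $v(g^\dagger)<-|\alpha|$. This is an existential $\LdO$-condition. In any scaled field it implies $[\alpha]<[\beta]$, by (S3). In a model of $\Tscs$ the converse holds: choose $s\succ1$ with $[\alpha]<[vs]<[\beta]$ and apply (C2).

Suppose that $K$ with its archimedean scale is a model of $\Tscs$. Any extension of $K$, with its own archimedean scale, is a scaled extension of $K$. So $K$ is existentially closed by Theorem~\ref{thm:mc}.

Conversely, let $K$ be existentially closed. Give it the archimedean scale and extend it to $M\models\Tscs$. Then $K\subseteq M\subseteq N$ as $\LdO$-structures for some elementary extension $N$ of $K$. Hence $\Gamma\neq\{0\}$, and $\kk$ is existentially closed in $\kk_M$, so $\kk\models\TdG$. If the hypotheses of an instance of $\Td$-henselianity hold in $K$, then they hold in $N$ and so in $M$. The resulting zero lies in $N$, so there is one in $K$. This gives (C1). The conclusion of (C2) is existential, so (C2) descends from $M$ to $K$. Finally, if $[\alpha]<[\beta]$ in $K$, where $\alpha=0$ is allowed, then $\Gamma_M$ contains $\gamma,\delta$ with $\alpha\ll\gamma\ll\beta\ll\delta$. Hence so does $\Gamma$. Thus the nonzero classes are dense without endpoints, and $K\models\Tscs$.

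Still assuming $K$ existentially closed, fix $\gamma>0$ in $\Gamma$. Consider the conditions on $\delta$ that $\gamma\ll\delta$ fails and that $\delta>\lambda\gamma$ for all $\lambda\in\Lambda$. Any finitely many of them are satisfied by a multiple of $\gamma$, so all are satisfied in some elementary extension of $K$. There $\ll$ differs from the strict archimedean scale, so by what we have proved this extension is not existentially closed. As $\Tsm$ is inductive and its existentially closed models do not form an elementary class, it has no model companion.
\end{proof}

The proof shows that the scale of a model of $\Tscs$ is $\LdO$-definable. The remaining assertions of the second theorem of the introduction now follow from Theorem~\ref{thm:mc} and Corollary~\ref{cor:distal}.

We end by showing that Theorem~\ref{thm:AKE} fails without (C2), even for immediate extensions. In the monotone case an immediate extension of $\Td$-henselian fields is elementary~\cite[Section~6]{KPC}. A related example for pre-$H$-fields is given in~\cite[Theorem~4]{PC}.

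\begin{example}
Let $K$ be the union of an elementary chain $(K_n)$ of models of $\Tscs$ with elements $t_n\in K_{n+1}$ such that $\Gamma_{K_n}^{<0}<vt_n<0$. Let $L$ be a spherically complete immediate extension of $K$, and let $\ell\in L$ be a pseudolimit of the sums $a_n=t_0+\dots+t_{n-1}\in K_n$. Each $y\in\ell+\cO_L$ satisfies $v(y-a_n)=vt_n\notin\Gamma_{K_n}$ for all $n$, so $\ell\notin K+\cO_L$. Since $\Gamma_L=\Gamma$, we have $(L^\times)^\dagger\subseteq K+\cO_L$, and hence $(L^\times)^\dagger\neq L$. On the other hand $(K^\times)^\dagger=K$, because $K$ is closed and $[\Gamma]$ has no largest element. So $K$ and $L$ satisfy (C1) and have the same residue field and scaled value group, but they are not elementarily equivalent as differential fields.
\end{example}

\end{document}
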